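# A short proof of the Kojman–Shelah theorem on universal abelian groups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short, self-contained proof of the following result of Kojman and Shelah.

**Theorem**: Let $n\ge 2$. A purely universal separable $p$-group of cardinality $\aleph_n$ exists exactly when $2^{\aleph_0}\le\aleph_n$.

The non-existence half is proved in its general form, for every regular $\lambda$ with $\mu^+<\lambda<\mu^{\aleph_0}$. The method is to read a sequence of ordinals off the least elements of the cosets $g+p^nG$.

## §0 Introduction

All groups below are abelian, $p$ is a fixed prime, and $\lambda,\mu$ are infinite cardinals. "Increasing" means strictly increasing, and a club is a closed unbounded set.

A $p$-group $A$ is **separable** if $\bigcap_k p^kA=0$. An embedding $f:H\to G$ is **pure** if $f(x)\in mG$ implies $x\in mH$ for every $m\ge1$; for $p$-groups only $m=p^k$ need be checked. A separable $p$-group of cardinality $\lambda$ is **purely universal** in $\lambda$ if every separable $p$-group of cardinality at most $\lambda$ embeds purely in it. Kojman and Shelah [KjSh 455, 3.2–3.4] proved that such a group exists if $\lambda^{\aleph_0}=\lambda$, and does not exist if $\lambda$ is regular and $\mu^+<\lambda<\mu^{\aleph_0}$ for some $\mu$. Our purpose is to prove both statements more simply.

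Their argument defines an invariant of a group from a filtration and a club guessing sequence, and passes to a quotient by an ideal to remove the dependence on the filtration. It then shows that the invariant is monotone under pure embeddings and computes it in groups given by generators. The existence of the guessing sequence is quoted.

We use instead one elementary fact: a pure embedding preserves congruence and non-congruence modulo $p^k$. No filtration by subgroups, ideal, stationary set or basic subgroup is needed, and nothing has to be computed in the test groups beyond these congruences. We still guess clubs, but only in a weak form, which is proved here in full by one argument for all $\mu$, regular or singular.

Section 1 explains how a group element codes a sequence and proves the two set theoretic lemmas. Section 2 supplies the test groups. Section 3 deduces the theorems by counting. The result of [KjSh 455] on homogeneous torsion-free groups comes out of the same proof.

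The plan of combining guessing with counting belongs to Kojman and Shelah ([KjSh 409], [KjSh 447], [KjSh 455]; see [Dz] for a survey), and the elements used in Section 2 are variants of theirs. The analogy between these groups and trees with $\omega+1$ levels is developed in [Sh 552, §§1–2]. Lemma 1.4 is a weak form of Shelah's club guessing theorem [Sh-g], and its proof is an instance of his method of repeatedly shrinking a club. Mazari-Armida [MA] observed that the non-existence theorem extends to targets that are not separable.

From set theory we assume the basic properties of clubs and Hausdorff's formula $\aleph_n^{\aleph_0}=\aleph_n\cdot2^{\aleph_0}$. From algebra we assume two textbook facts:

* A group of bounded exponent is a direct sum of cyclic groups (Prüfer; [Fu, 17.2]).
* An infinite subset of a group lies in a pure subgroup of the same cardinality ([Fu, 26.2]).

We begin with the easy direction, which also provides a group to work in. Let
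$$K=\bigoplus_{n<\omega}\ \bigoplus_{\alpha<\lambda}\langle a_{n,\alpha}\rangle,\qquad a_{n,\alpha}\text{ of order }p^{n+1},$$
and let $U$ be the torsion subgroup of the product $K^\omega$. It is a separable $p$-group of cardinality $\lambda^{\aleph_0}$.

**0.1 Theorem:** Every separable $p$-group $A$ with $|A|\le\lambda$ embeds purely in $U$.

*Proof*: By Prüfer's theorem, $A/p^kA$ is isomorphic to a direct summand $S_k$ of $K$, and $S_k\cap p^kK=p^kS_k=0$. The maps $A\to A/p^kA\cong S_k$ are the coordinates of a homomorphism $h:A\to U$. If $h(a)\in p^kU$, then the $k$-th coordinate of $h(a)$ lies in $S_k\cap p^kK=0$, so $a\in p^kA$. As $A$ is separable, $h$ is injective, and so it is a pure embedding. ∎

## §1 The sequence coded by an element relative to a set of ordinals

Throughout this section $\lambda$ is regular, $\mu^+<\lambda$, and $G$ is a group of cardinality $\lambda$. We take the underlying set of $G$ to be $\lambda$ itself. A set $c\subseteq\lambda$ of order type $\mu$ is identified with its increasing enumeration $c:\mu\to\lambda$.

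**1.1 Definition:** For $g\in G$ and $n<\omega$, let $m_n(g)$ be the least ordinal in the coset $g+p^{n+1}G$. Given $c\subseteq\lambda$ of order type $\mu$, the pair $(g,c)$ **codes** the sequence $\xi:\omega\to\mu$ if
$$c(\xi(n))\le m_n(g)<c(\xi(n)+1)\qquad\text{for all }n<\omega .$$

The intervals $[c(i),c(i+1))$ are disjoint, so a pair codes at most one sequence.

**1.2 Definition:** Let $F$ be a set of increasing sequences $\omega\to\lambda$. A **copy of $F$** in a group $H$ is a family $\langle x_\eta:\eta\in F\rangle$ of elements of $H$ such that, for all $\eta,\nu\in F$ and $k<\omega$,
$$x_\eta-x_\nu\in p^kH\iff \eta{\restriction}k=\nu{\restriction}k .$$

A pure embedding takes a copy of $F$ to a copy of $F$. The next lemma shows that any copy of $F$ in $G$ remembers where the ordinals $\eta(n)$ lie, up to a club.

**1.3 Lemma:** If $\langle g_\eta:\eta\in F\rangle$ is a copy of $F$ in $G$, then there is a club $E\subseteq\lambda$ such that
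$$\eta(n)<\gamma\iff m_n(g_\eta)<\gamma\qquad\text{for all }\gamma\in E,\ \eta\in F,\ n<\omega .$$

*Proof*: Consider the pairs $(\eta(n),m_n(g_\eta))$ for $\eta\in F$ and $n<\omega$. By 1.2, for fixed $n$, the ordinal $m_n(g_\eta)$ and the finite sequence $\eta{\restriction}(n+1)$ determine each other.

Fix $\alpha<\lambda$. For each $n$, at most one pair has second coordinate $\alpha$. For each $n$, fewer than $\lambda$ pairs have first coordinate $\alpha$, since $\eta(n)=\alpha$ makes $\eta{\restriction}(n+1)$ a finite sequence of ordinals $\le\alpha$. As $\lambda$ is regular and uncountable, some $\varphi(\alpha)<\lambda$ exceeds both coordinates of every pair in which $\alpha$ occurs. The ordinals $\gamma<\lambda$ closed under $\varphi$ form the required club. ∎

To use this lemma we need a small supply of sets $c$, one of which will lie inside $E$.

**1.4 Lemma:** There is a family $\mathcal C$ of at most $\lambda$ subsets of $\lambda$, each of order type $\mu$, such that every club of $\lambda$ includes a member of $\mathcal C$.

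*Proof*: For each $\delta<\lambda$ of cofinality $\mu^+$ fix a club $e_\delta$ of $\delta$ of order type $\mu^+$. For a club $E\subseteq\lambda$, let $c_\delta(E)$ be the set of the first $\mu$ elements of $e_\delta\cap E$, whenever there are that many. Let $\mathcal C(E)$ be the family of these sets. We claim that some $\mathcal C(E)$ is as required.

Suppose not. Then there is a decreasing sequence of clubs $\langle E_j:j<\mu^+\rangle$ such that $E_{j+1}$ includes no member of $\mathcal C(E_j)$. At limit stages we take intersections, which are clubs because $\mu^+<\lambda$. For the same reason $E=\bigcap_jE_j$ is a club.

Let $\delta<\lambda$ be the supremum of the first $\mu^+$ elements of $E$. Then $\delta$ has the uncountable cofinality $\mu^+$, and both $e_\delta$ and $E\cap\delta$ are clubs of $\delta$. Hence $e_\delta\cap E$ has order type $\mu^+$. Choose $\gamma<\delta$ above its first $\mu$ elements.

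For each $j$ we have $E\subseteq E_j$, so $c_\delta(E_j)$ is defined and is a subset of $e_\delta\cap\gamma$. Since $c_\delta(E_j)\not\subseteq E_{j+1}$, the set $e_\delta\cap\gamma$ meets $E_j\setminus E_{j+1}$. These $\mu^+$ differences are pairwise disjoint, whereas $|e_\delta\cap\gamma|\le\mu$. This is a contradiction. ∎

## §2 Constructing groups with a prescribed copy

In this section $F$ is any set of at most $\lambda$ increasing sequences $\omega\to\lambda$. It is enough to find a copy of $F$ in a suitable group of cardinality at least $\lambda$. Indeed, the copy then lies in a pure subgroup of cardinality $\lambda$, and by purity it is a copy of $F$ in that subgroup.

### a. Separable $p$-groups

**2.1 Theorem:** Some separable $p$-group of cardinality $\lambda$ contains a copy of $F$.

*Proof*: Subgroups of $U$ are separable, so we look for a copy in $U$. Put
$$x_\eta=\langle\, p^na_{n,\eta(n)}:n<\omega\,\rangle\in U .$$
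Suppose $\eta(n)\ne\nu(n)$ for some $n<k$. The projection of $K$ onto $\langle a_{n,\eta(n)}\rangle$ kills $p^kK$ but does not kill the $n$-th coordinate of $x_\eta-x_\nu$. Hence $x_\eta-x_\nu\notin p^kU$.

Suppose $\eta{\restriction}k=\nu{\restriction}k$. Let $y_n=0$ for $n<k$, and $y_n=p^{n-k}(a_{n,\eta(n)}-a_{n,\nu(n)})$ for $n\ge k$. Then $y=\langle y_n:n<\omega\rangle$ satisfies $p^{k+1}y=0$, so $y\in U$, and $x_\eta-x_\nu=p^ky$. ∎

### b. Torsion-free groups

A torsion-free group is **homogeneous of $p$-type** if it is $q$-divisible for every prime $q\ne p$ and each of its non-zero elements has finite $p$-height.

**2.2 Theorem:** Some homogeneous group of $p$-type and of cardinality $\lambda$ contains a copy of $F$.

*Proof*: Let $V$ be the product of $\lambda$ copies of the group of rationals with denominator prime to $p$. Pure subgroups of $V$ are homogeneous of $p$-type. Let $x_\eta\in V$ have the value $p^n$ at coordinate $\eta(n)$, for each $n$, and $0$ elsewhere. Modulo $p^kV$, the element $x_\eta$ is determined by $\eta{\restriction}k$ and has support $\{\eta(n):n<k\}$. This set in turn determines $\eta{\restriction}k$, as $\eta$ is increasing. ∎

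## §3 The main results

### a. Universal separable $p$-groups

**3.1 Theorem:** If $\lambda^{\aleph_0}=\lambda$, then there is a purely universal separable $p$-group in $\lambda$.

*Proof*: The group $U$ has cardinality $\lambda$, and 0.1 applies. ∎

**3.2 Theorem:** Let $\lambda$ be regular with $\mu^+<\lambda<\mu^{\aleph_0}$. For every group $G$ of cardinality $\lambda$, some separable $p$-group of cardinality $\lambda$ has no pure embedding into $G$. In particular, there is no purely universal separable $p$-group in $\lambda$.

*Proof*: Take $\mathcal C$ from 1.4. The pairs $(g,c)\in G\times\mathcal C$ code at most $\lambda$ sequences. But there are $\mu^{\aleph_0}>\lambda$ increasing sequences $\omega\to\mu$, because distinct $\sigma:\omega\to\mu$ give distinct sequences of ordinal sums $(\sigma(0)+1)+\dots+(\sigma(n)+1)<\mu$. So fix an increasing $\xi:\omega\to\mu$ that is coded by no such pair.

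Let $F=\{c\circ\xi:c\in\mathcal C\}$. By 2.1 there is a separable $p$-group $H$ of cardinality $\lambda$ containing a copy of $F$. Suppose that $H$ embeds purely in $G$. Then $G$ contains a copy $\langle g_\eta:\eta\in F\rangle$ of $F$. Let $E$ be the club given by 1.3, choose $c\in\mathcal C$ with $c\subseteq E$, and put $\eta=c\circ\xi$. For every $n$,
$$c(\xi(n))\le\eta(n)<c(\xi(n)+1).$$
Both bounds belong to $E$, so by 1.3 the same inequalities hold with $m_n(g_\eta)$ in place of $\eta(n)$. Thus $(g_\eta,c)$ codes $\xi$, a contradiction. ∎

**3.3 Corollary:** Let $n\ge2$. A purely universal separable $p$-group of cardinality $\aleph_n$ exists exactly when $2^{\aleph_0}\le\aleph_n$.

*Proof*: If $2^{\aleph_0}\le\aleph_n$, then $\aleph_n^{\aleph_0}=\aleph_n$ by Hausdorff's formula, and 3.1 applies. Otherwise $\aleph_0^+<\aleph_n<\aleph_0^{\aleph_0}$, and 3.2 applies with $\mu=\aleph_0$. ∎

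### b. Homogeneous torsion-free groups

**3.4 Theorem:** Let $\lambda$ be regular with $\mu^+<\lambda<\mu^{\aleph_0}$. For every group $G$ of cardinality $\lambda$, some homogeneous group of $p$-type and of cardinality $\lambda$ has no pure embedding into $G$.

*Proof*: In the proof of 3.2, take $H$ from 2.2 instead of 2.1. ∎
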